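\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\der}{\partial}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\mJ}{\mathbb{J}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\TA}{{\rm TAut}_K(P_n)}
\newcommand{\UA}{{\rm UAut}_K(P_n)}
\newcommand{\sh}{{\rm sh}}
\newcommand{\ad}{{\rm ad}}

\title{A short proof of Bavula's theorem on the automorphisms of the Lie algebras of triangular polynomial derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gu_n$, $n\geq 2$, be the Lie algebra of triangular derivations of $P_n=K[x_1,\ldots,x_n]$, where $K$ is a field of characteristic zero. Bavula proved that its automorphism group is
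$$\mT^n\ltimes(\UA_n\rtimes(\mF_n'\times\mE_n)).$$
We give a short, self-contained proof. The action of an automorphism on the ideal $P_{n-1}\der_n$ displays a triangular change of variables. Once this change is undone, what remains is a single $1$-cocycle, which we compute directly. The argument also recovers Bavula's theorem that injective endomorphisms of $\gu_n$ are bijective.

\medskip
{\em Key Words: Lie algebra, triangular derivation, automorphism group, cocycle, Heisenberg algebra.}

{\em Mathematics subject classification 2020: 17B40, 17B66, 17B56, 17B30.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The Lie algebra $\gu_n$ and its adjoint group.
\item The structure of an automorphism of the Lie algebra $\gu_n$.
\item The group of automorphisms that fix the Heisenberg subalgebra.
\item The group $G_n$ is an iterated semi-direct product.
\end{enumerate}
\end{abstract}

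\section{Introduction}

The following notation is kept for the whole paper: $K$ is a field of characteristic zero, $K^*=K\setminus\{0\}$, and $n\geq 2$; $P_i:=K[x_1,\ldots,x_i]$, with $P_0:=K$; $\der_i:=\der/\der x_i$; and $G_n$ is the automorphism group of the Lie algebra of {\em triangular derivations}
$$\gu_n:=P_0\der_1\oplus P_1\der_2\oplus\cdots\oplus P_{n-1}\der_n.$$
Power series in $\der_i$ act on polynomials, since $\der_i$ is locally nilpotent. The group $\TA$ consists of the algebra automorphisms of $P_n$ of the form
$$\theta(x_i)=\lambda_ix_i+a_i,\qquad \lambda_i\in K^*,\quad a_i\in P_{i-1},\quad i=1,\ldots,n.$$
It is the semi-direct product $\mT^n\ltimes\UA$ of the torus (all $a_i=0$) and the unitriangular group (all $\lambda_i=1$). The translations of $x_n$ by scalars form a normal subgroup $\sh_n$, and $\UA_n:=\UA/\sh_n$.

{\bf The group $G_n$}. The groups $\mT^n$ and $\UA_n$ act faithfully on $\gu_n$ by conjugation (Lemma \ref{conj}). To describe the other automorphisms, take series
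$$f\in 1+\der_{n-1}^2K[[\der_{n-1}]],\qquad s=(s_2,\ldots,s_{n-1}),\quad s_i\in\der_{i-1}K[[\der_{i-1}]],$$
and define a linear map $\gu_n\to\gu_n$ by
\begin{equation}\label{hfs}
h_{f,s}:\ \sum_{i=1}^np_i\der_i\ \mapsto\ \sum_{i=1}^{n-1}p_i\der_i+\Big(f(p_n)+\sum_{i=2}^{n-1}s_i(p_i)\Big)\der_n .
\end{equation}
Let $\mF_n'$ be the set of all maps $h_{f,0}$, and let $\mE_n$ be the set of all maps $h_{1,s}$ (so $\mE_2$ is trivial). Put $\mI:=(1+t^2K[[t]],\cdot)$ and $\mJ:=(tK[[t]],+)$. Our purpose is to reprove the following result of Bavula (Theorem 5.3, \cite{B-Aut}).
\begin{itemize}
\item (Theorem \ref{main})
\begin{enumerate}
\item $G_n=\mT^n\ltimes(\UA_n\rtimes(\mF_n'\times\mE_n))$.
\item $G_n\simeq\mT^n\ltimes(\UA_n\rtimes(\mI\times\mJ^{n-2}))$.
\end{enumerate}
\end{itemize}
Theorem \ref{main} also contains the two other assertions of Bavula's theorem: $\UA_n$ is normal in $G_n$, and the group $\UA_n\rtimes(\mF_n'\times\mE_n)$ consists of all the automorphisms that are unitriangular in the monomial basis.

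{\bf The idea of the proof}. An automorphism $\sigma$ preserves the last nonzero term $P_{n-1}\der_n$ of the derived series, so $\sigma(q\der_n)=\varphi(q)\der_n$ for a linear bijection $\varphi$ of $P_{n-1}$. The map $\varphi/\varphi(1)$ need not be multiplicative, as the elements of $\mF_n'$ show. The main observation is that it is multiplicative when one of the factors is free of $x_{n-1}$.
\begin{itemize}
\item (Proposition \ref{key}) {\em $\varphi(x_i)\in K^*x_i+P_{i-1}$ for $i<n$, and $\varphi(1)\varphi(pq)=\varphi(p)\varphi(q)$ for $p\in P_{n-2}$ and $q\in P_{n-1}$.}
\end{itemize}
Hence the polynomials $\varphi(x_1),\ldots,\varphi(x_{n-1}),x_n$, divided by $\varphi(1)$, define a triangular change of variables. After it is removed, $\sigma$ alters only the coefficient of $\der_n$, and does so by a cocycle $\gu_n\to P_{n-1}$ (Theorem \ref{reduce}). One computation of cocycles (Proposition \ref{cocycles}) then produces $\mF_n'$ and $\mE_n$ together.

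{\bf Earlier work}. The only previous proof that we know of is the one in \cite{B-Aut}. It rests on the classification of all the ideals of $\gu_n$ by ordinal numbers (Theorem 3.3, \cite{B-Lie}). The commuting derivations $\sigma(\der_i)$ are straightened by means of an inversion formula (Theorem 3.6, \cite{B-Aut}). The stabilizer of $\der_1,\ldots,\der_n$ is then found by induction on $n$, which requires deciding which automorphisms lift from $\gu_{n-1}$ to $\gu_n$ (Section 4, \cite{B-Aut}). Finally, normality is obtained from a case-by-case computation of commutators (Lemma 5.2, \cite{B-Aut}). None of these four steps occurs below, and no result of \cite{B-Aut} or \cite{B-Lie} is assumed.

Several ingredients are not new. The description of $\mE_n$ by cocycles of $\gu_{n-1}$ is due to Bavula (Section 4, \cite{B-Aut}). Proposition \ref{cocycles} is a direct version of that computation and of the description of the $\gu_n$-endomorphisms of $P_n$ (Proposition 3.16, \cite{B-Lie}). The derived series, the kernel of the conjugation action and the adjoint group, which we rederive in Section \ref{S2}, are also in \cite{B-Aut,B-Lie}. The general plan of normalizing an automorphism on an abelian ideal and then computing cocycles is a familiar one. Grabowski and Poncin \cite{GP} follow it for first-order differential operators on a manifold, and Kraft and Regeta \cite{KR} for the Lie algebra of the affine group. Our contribution is Proposition \ref{key}, which makes this plan work for $\gu_n$.

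\section{The Lie algebra $\gu_n$ and its adjoint group}\label{S2}

This section contains the elementary facts about $\gu_n$ and about changes of variables that will be needed.

{\bf The derived series}. Each $u\in\gu_n$ equals $\sum_iu(x_i)\der_i$ and maps every $P_i$ into itself. For $i\leq j$, $p\in P_{i-1}$ and $q\in P_{j-1}$,
\begin{equation}\label{br}
[p\der_i,q\der_j]=p\,\der_i(q)\,\der_j .
\end{equation}
In particular,
\begin{equation}\label{brn}
[u,q\der_n]=u(q)\der_n\qquad(u\in\gu_n,\ q\in P_{n-1}).
\end{equation}
Put $\gu_{n,i}:=\bigoplus_{j\geq i}P_{j-1}\der_j$, so that $\gu_{n,1}=\gu_n$ and $\gu_{n,n+1}=0$. The bracket (\ref{br}) is zero for $i=j$, and $[\der_i,P_{j-1}\der_j]=P_{j-1}\der_j$ for $i<j$. Therefore $[\gu_{n,i},\gu_{n,i}]=\gu_{n,i+1}$, and so
\begin{equation}\label{char}
\sigma(\gu_{n,i})=\gu_{n,i}\qquad(\sigma\in G_n,\ 1\leq i\leq n).
\end{equation}

{\bf Changes of variables}. A derivation of $P_n$ lies in $\gu_n$ iff it maps $Kx_i+P_{i-1}$ into $P_{i-1}$ for every $i$. All these subspaces are stable under $\TA$. So there is a group homomorphism
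$$\omega:\TA\to G_n,\qquad \omega_\theta(u):=\theta u\theta^{-1}.$$
For $a\in P_{n-1}$, let $\tau_a\in\UA$ fix $x_1,\ldots,x_{n-1}$ and send $x_n$ to $x_n+a$. Evaluating both sides at $x_1,\ldots,x_n$ shows that
\begin{align}
\omega_\theta(q\der_n)&=\lambda_n^{-1}\theta(q)\der_n&&(q\in P_{n-1},\ \theta(x_n)\in\lambda_nx_n+P_{n-1}),\label{om1}\\
\omega_{\tau_a}(u)&=u-u(a)\der_n&&(u\in\gu_n).\label{om2}
\end{align}
The elements $\der_1,\ldots,\der_n,x_1\der_n,\ldots,x_{n-1}\der_n$ span a Heisenberg subalgebra $\gh_n$ of $\gu_n$. Let
$$H_n:=\{\sigma\in G_n\mid\sigma(u)=u\ \text{for all}\ u\in\gh_n\}.$$

\begin{lemma}\label{conj}
\begin{enumerate}
\item $\ker(\omega)=\sh_n$, and the image of $\omega$ meets $H_n$ trivially.
\item The derivations $\ad(u)$, $u\in\gu_n$, are locally nilpotent, and $\omega(\UA)$ is the adjoint group $\langle e^{\ad(u)}\mid u\in\gu_n\rangle$. In particular, it is normal in $G_n$.
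\end{enumerate}
\end{lemma}

{\it Proof}. 1. By (\ref{om2}), $\sh_n\subseteq\ker(\omega)$. Suppose that $\omega_\theta\in H_n$. Taking $q=1,x_1,\ldots,x_{n-1}$ in (\ref{om1}), we see that $\theta=\tau_a$ for some $a$. Taking $u=\der_1,\ldots,\der_{n-1}$ in (\ref{om2}), we see that $a\in K$. Thus $\theta\in\sh_n$, and both claims follow.

2. Let $u\in\gu_n$. The polynomials killed by some power of $u$ form a subalgebra, which contains $x_i$ whenever it contains $P_{i-1}$. So $u$ is locally nilpotent, and $e^u\in\UA$. For $v\in\gu_n$,
$$\frac{\ad(u)^k(v)}{k!}=\sum_{l+m=k}\frac{u^l}{l!}\,v\,\frac{(-u)^m}{m!}.$$
For large $k$ this derivation kills $x_1,\ldots,x_n$, hence is zero. Summing over $k$ gives $e^{\ad(u)}=\omega_{e^u}$. The elements $e^u$ generate $\UA$, because the automorphism $x_i\mapsto x_i+a_i$ ($1\leq i\leq n$) equals $e^{a_n\der_n}\cdots e^{a_1\der_1}$. Normality follows from $\sigma e^{\ad(u)}\sigma^{-1}=e^{\ad(\sigma(u))}$. $\Box$

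\medskip
From now on, $\mT^n$ and $\UA_n$ are regarded as subgroups of $G_n$ via $\omega$. The image of $\omega$ is then $\mT^n\ltimes\UA_n$.

\section{The structure of an automorphism of the Lie algebra $\gu_n$}\label{S3}

Here we show that, up to a change of variables, every automorphism is given by a cocycle (Theorem \ref{reduce}).

{\bf The map $\varphi$}. Let $\sigma\in G_n$. By (\ref{char}) with $i=n$, there is a linear bijection $\varphi:P_{n-1}\to P_{n-1}$ such that $\sigma(q\der_n)=\varphi(q)\der_n$. Applying $\sigma$ to (\ref{brn}) gives
\begin{equation}\label{int}
\varphi(u(q))=\sigma(u)(\varphi(q))\qquad(u\in\gu_n,\ q\in P_{n-1}).
\end{equation}

\begin{proposition}\label{key}
\begin{enumerate}
\item $\varphi(P_i)\subseteq P_i$ for $0\leq i\leq n-1$. In particular, $\varphi(1)\in K^*$.
\item $\varphi(x_i)\in K^*x_i+P_{i-1}$ for $1\leq i\leq n-1$.
\item $\varphi(1)\varphi(pq)=\varphi(p)\varphi(q)$ for all $p\in P_{n-2}$ and $q\in P_{n-1}$.
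\end{enumerate}
\end{proposition}

{\it Proof}. 1. A polynomial lies in $P_i$ iff it is killed by $\gu_{n,i+1}$. If $q\in P_i$ then, by (\ref{int}), $\varphi(q)$ is killed by $\sigma(\gu_{n,i+1})=\gu_{n,i+1}$.

2. Fix $i$. By (\ref{char}), for each $p\in P_{i-1}$ there is $A(p)\in P_{i-1}$ such that $\sigma(p\der_i)\in A(p)\der_i+\gu_{n,i+1}$. For $r\in P_i$, put $B(r):=\der_i(\varphi(r))$. Since $\gu_{n,i+1}$ kills $\varphi(r)\in P_i$, the equality (\ref{int}) becomes
\begin{equation}\label{AB}
\varphi(p\,\der_i(r))=A(p)B(r)\qquad(p\in P_{i-1},\ r\in P_i).
\end{equation}
In particular, $A(1)B(x_i)=\varphi(1)\in K^*$. Hence $\der_i(\varphi(x_i))=B(x_i)\in K^*$. As $\varphi(x_i)\in P_i$, statement 2 follows.

3. Take $i=n-1$, and choose $r\in P_i$ with $\der_i(r)=q$. Using (\ref{AB}) four times,
$$\varphi(1)\varphi(pq)=A(1)B(x_i)\cdot A(p)B(r)=A(p)B(x_i)\cdot A(1)B(r)=\varphi(p)\varphi(q).\quad\Box$$

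{\bf Cocycles}. For a linear map $c:\gu_n\to P_{n-1}$, put $\sigma_c(u):=u+c(u)\der_n$. By (\ref{brn}), $\sigma_c$ is an endomorphism of the Lie algebra $\gu_n$ iff $c$ is a {\em cocycle}, that is,
\begin{equation}\label{coc}
c([u,v])=u(c(v))-v(c(u))\qquad(u,v\in\gu_n).
\end{equation}

\begin{theorem}\label{reduce}
Every $\sigma\in G_n$ has the form $\omega_\theta\sigma_c$, where $\theta\in\TA$ and $c$ is a cocycle that vanishes on $\gh_n$.
\end{theorem}

{\it Proof}. We are free to multiply $\sigma$ on the left by elements of the image of $\omega$. Put $V:=P_{n-2}+Kx_{n-1}$ and $\lambda:=\varphi(1)$. By Proposition \ref{key}.(1,2), the formulas
$$\theta(x_i):=\lambda^{-1}\varphi(x_i)\quad(i<n),\qquad\theta(x_n):=\lambda^{-1}x_n$$
define an element of $\TA$. By Proposition \ref{key}.(3), $\lambda^{-1}\varphi$ is an algebra homomorphism on $P_{n-2}$, so it agrees with $\theta$ on $V$. By (\ref{om1}), $\omega_\theta$ agrees with $\sigma$ on $V\der_n$. Replacing $\sigma$ by $\omega_\theta^{-1}\sigma$, we may assume that $\varphi$ is the identity on $V$.

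Let $u\in\gu_n$ and $i<n$. Both $x_i$ and $u(x_i)$ lie in $V$, so (\ref{int}) with $q=x_i$ reads
$$u(x_i)=\sigma(u)(x_i).$$
Thus $\sigma(u)-u\in P_{n-1}\der_n$ for all $u$. In other words, $\sigma=\sigma_b$ for a cocycle $b$, and $b(V\der_n)=0$.

By (\ref{coc}), $\der_i(b(\der_j))=\der_j(b(\der_i))$ for all $i,j<n$. Closed polynomial $1$-forms are exact in characteristic zero, so there is $a\in P_{n-1}$ with $b(\der_i)=\der_i(a)$ for all $i<n$. By (\ref{om2}), $\omega_{\tau_a}\sigma_b=\sigma_c$, where $c(u):=b(u)-u(a)$. The cocycle $c$ vanishes on $\der_1,\ldots,\der_{n-1}$ and on $V\der_n$, hence on $\gh_n$. $\Box$

\section{The group of automorphisms that fix the Heisenberg subalgebra}

We now list the cocycles that occur in Theorem \ref{reduce}, and deduce that $H_n=\mF_n'\times\mE_n$ (Theorem \ref{H}).

\begin{proposition}\label{cocycles}
The cocycles that vanish on $\der_1,\ldots,\der_n$ are precisely the maps
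$$c(u)=\sum_{i=2}^ns_i(u(x_i)),\qquad s_i\in\der_{i-1}K[[\der_{i-1}]].$$
The series $s_i$ are determined by $c$.
\end{proposition}

{\it Proof}. Such a map vanishes on $\der_1,\ldots,\der_n$, as $s_i(1)=0$. On $P_{i-1}$, an element $u\in\gu_n$ acts as $\sum_{j<i}u(x_j)\der_j$, whose coefficients are free of $x_{i-1}$. So it commutes there with $\der_{i-1}$, and hence with $s_i$. Applying $s_i$ to the equality $[u,v](x_i)=u(v(x_i))-v(u(x_i))$ and summing over $i$ gives (\ref{coc}).

Conversely, let $c$ be a cocycle that vanishes on $\der_1,\ldots,\der_n$. Put $c_i(q):=c(q\der_i)$ for $q\in P_{i-1}$; thus $c_1=0$. For the pair $\der_j$, $q\der_i$, the equality (\ref{coc}) says that
$$c_i(\der_j(q))=\der_j(c_i(q))\qquad(1\leq i,j\leq n).$$
So a variable that is absent from $q$ is also absent from $c_i(q)$.

Fix $i\geq2$, and write $x:=x_{i-1}$ and $\der:=\der_{i-1}$. Let $p\in P_{i-2}$ and $q\in P_{i-1}$. For the pair $p\der$, $q\der_i$, the equality (\ref{coc}) gives
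$$c_i(p\,\der(q))=p\,\der(c_i(q))-q\,\der_i(c_{i-1}(p))=p\,c_i(\der(q)),$$
since $x_i$ is absent from $c_{i-1}(p)$. As $\der$ maps $P_{i-1}$ onto itself, the map $c_i$ is $P_{i-2}$-linear.

Let $\mu_k$ be the constant term of $c_i(x^k/k!)$, and put $s_i:=\sum_k\mu_k\der^k$. Here $\mu_0=c(\der_i)=0$. The map $d:=c_i-s_i$ preserves $K[x]$ and commutes with $\der$, and every element of $d(K[x])$ has zero constant term. So, for $q\in K[x]$, all the derivatives $\der^k(d(q))=d(\der^k(q))$ vanish at $0$, whence $d(q)=0$. By $P_{i-2}$-linearity, $c_i=s_i$ on all of $P_{i-1}$. Uniqueness holds because a series in $\der$ is determined by its action on $K[x]$. $\Box$

\begin{theorem}\label{H}
\begin{enumerate}
\item The maps $\sigma_c$, where $c$ is a cocycle that vanishes on $\gh_n$, are precisely the maps $h_{f,s}$ of (\ref{hfs}). They are automorphisms of $\gu_n$.
\item $H_n=\mF_n'\times\mE_n$, where $\mF_n'\simeq\mI$ and $\mE_n\simeq\mJ^{n-2}$.
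\end{enumerate}
\end{theorem}

{\it Proof}. 1. A cocycle as in Proposition \ref{cocycles} vanishes on $\gh_n$ iff $s_n(x_j)=0$ for all $j<n$, that is, iff $s_n\in\der_{n-1}^2K[[\der_{n-1}]]$. In that case $\sigma_c=h_{f,s}$ with $f=1+s_n$. Since $f$ is the identity on $P_{n-2}$, formula (\ref{hfs}) gives
$$h_{f,s}\,h_{f',s'}=h_{ff',\,s+s'}.$$
In particular, $h_{f,s}$ has the inverse $h_{f^{-1},-s}$.

2. By the last formula and the uniqueness of $f$ and $s$, the maps $h_{f,s}$ form a subgroup $\mF_n'\times\mE_n$ of $H_n$, with $\mF_n'\simeq\mI$ and $\mE_n\simeq\mJ^{n-2}$. Let $\sigma\in H_n$. By Theorem \ref{reduce} and statement 1, $\sigma=\omega_\theta h_{f,s}$. Then $\omega_\theta\in H_n$, and so $\sigma=h_{f,s}$ by Lemma \ref{conj}.(1). $\Box$

\section{The group $G_n$ is an iterated semi-direct product}

It remains to assemble the pieces. As in \cite{B-Aut}, order the basis $\{x^\alpha\der_i\mid 1\leq i\leq n,\ \alpha\in\mathbb{N}^{i-1}\}$ of $\gu_n$ by declaring $x^\alpha\der_i>x^\beta\der_j$ if $i<j$, or if $i=j$ and the last nonzero entry of $\alpha-\beta$ is positive. Let $\CU_n$ be the set of those $\sigma\in G_n$ such that, for every basis element $X$, the difference $\sigma(X)-X$ is a linear combination of basis elements smaller than $X$. This order is needed only for statement 4 below.

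\begin{theorem}\label{main}
Let $n\geq2$.
\begin{enumerate}
\item $G_n=\mT^n\ltimes(\UA_n\rtimes(\mF_n'\times\mE_n))$.
\item $G_n\simeq\mT^n\ltimes(\UA_n\rtimes(\mI\times\mJ^{n-2}))$.
\item The subgroup $\UA_n$ is normal in $G_n$.
\item $\CU_n=\UA_n\rtimes(\mF_n'\times\mE_n)$.
\end{enumerate}
\end{theorem}

{\it Proof}. Write $U:=\UA_n$.

3. This is Lemma \ref{conj}.(2).

1 and 2. By Theorems \ref{reduce} and \ref{H}, $G_n=(\mT^n\ltimes U)H_n$. By Lemma \ref{conj}.(1), the two factors meet trivially. So every element of $G_n$ is a unique product $tgh$ with $t\in\mT^n$, $g\in U$ and $h\in H_n$. As $U$ is normal, $W:=UH_n=U\rtimes H_n$ is a subgroup. The torus multiplies each basis element by a scalar. Hence it preserves $\gh_n$, and so it normalizes $H_n$ and $W$. Therefore $G_n=\mT^n\ltimes(U\rtimes H_n)$, and Theorem \ref{H}.(2) gives both statements.

4. Let $X=x^\beta\der_j$ and $Y=x^\alpha\der_i$ be basis elements. If $i\geq j$ then $[Y,X]\in\gu_{n,j+1}$. If $i<j$ then $[Y,X]=x^\alpha\der_i(x^\beta)\der_j$; here the exponent of $x_i$ has dropped and those of the later variables are unchanged. So every $\ad(u)$ sends $X$ to a combination of smaller basis elements, and $e^{\ad(u)}\in\CU_n$. By (\ref{hfs}), also $H_n\subseteq\CU_n$. As $\CU_n$ is closed under products, $W\subseteq\CU_n$.

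Conversely, let $\sigma=tw\in\CU_n$, where $t\in\mT^n$ and $w\in W$. Then $t=\sigma w^{-1}$ is diagonal and lies in $\CU_n$, so it is the identity. $\Box$

\medskip
The surjectivity of $\sigma$ was barely used in Section \ref{S3}. This gives another proof of the following result.

\begin{corollary}
{\rm (Theorem 1.1, \cite{B-Mono})} Injective endomorphisms of the Lie algebra $\gu_n$ are bijective.
\end{corollary}

{\it Proof}. Let $\sigma$ be an injective endomorphism. It maps each term $\gu_{n,i}$ of the derived series into itself. So $\varphi$ is defined, is injective and satisfies (\ref{int}).

We check Proposition \ref{key}.(1) by descending induction on $i$, the case $i=n-1$ being trivial. Suppose that $\varphi(P_i)\subseteq P_i$, where $1\leq i\leq n-1$. The algebra $\gu_{n,i}$ does not embed in $\gu_{n,i+1}$, which has smaller derived length. So there are $u\in\gu_{n,i}$ and $0\neq p\in P_{i-1}$ with $\sigma(u)\in p\der_i+\gu_{n,i+1}$. For $q\in P_{i-1}$, (\ref{int}) gives $0=p\,\der_i(\varphi(q))$, that is, $\varphi(q)\in P_{i-1}$.

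The rest of Section \ref{S3} applies unchanged. Hence $\sigma=\omega_\theta\sigma_c$, which is bijective by Theorem \ref{H}.(1). $\Box$

\end{document}
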